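\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fd}{\mathfrak d}

\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Prime divisors of class numbers in $\Z_p$-extensions]{Prime divisors of class numbers in cyclotomic $\Z_p$-extensions of CM fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a CM field and $p$ a prime. We prove that infinitely many primes divide the class numbers of the layers of the cyclotomic $\Z_p$-extension of $K$. Washington proved this in 1975 for abelian $K$. More precisely, for odd $p$ and all large $n$, the relative class number of the $n$th layer has a prime factor congruent to $1$ modulo $p^{n-e}$, and the contribution of such primes is superexponential in the degree. Here $e$ is an explicit constant, equal to $0$ when $K/\Q$ is Galois. For $p=2$ the same holds with $\pm1$ in place of $1$. The results are unconditional.
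\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a number field and $p$ a prime. Write $K_\infty$ for the cyclotomic $\Z_p$-extension of $K$, and $K_n$ for its layer of degree $p^n$ over $K$. If $K$ is a CM field, then so is each $K_n$, and we denote the relative class number of $K_n$ by $h_n^-$. These numbers grow quickly: by the analytic class number formula, $\log h_n^-$ has order of magnitude $np^n$. We are concerned with the primes that account for this growth. The prime $p$ does not, by Iwasawa's formula \cite{Iwasawa}.

\begin{theorem}[Iwasawa]\label{ThmIwasawa}
For any number field $K$, the exponent of $p$ in the class number of $K_n$ is $O(p^n)$.
\end{theorem}

For abelian fields, every other prime is controlled by the following theorem \cite{Washington78}, which was reproved by Sinnott \cite{Sinnott}.

\begin{theorem}[Washington]\label{ThmBounded}
If $K/\Q$ is abelian and $\ell\neq p$ is a prime, then the exponent of $\ell$ in the class number of $K_n$ is bounded.
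\end{theorem}

Thus no finite set of primes can account for the growth of $h_n^-$ over an abelian field. Washington had already reached this conclusion in \cite[Corollary 3]{Washington75}.

\begin{theorem}[Washington]\label{ThmAbelian}
If $K$ is an imaginary abelian field, then the number of primes dividing $h_n^-$ tends to infinity with $n$.
\end{theorem}

The primes that occur in abelian towers were studied further by Horie \cite{Horie}. Lei and Valli\`eres \cite{LeiVallieres} proved an analogue of Theorem \ref{ThmAbelian} for certain towers of graphs, by means of Schinzel's theorem on primitive divisors \cite{Schinzel}.

The proofs of Theorem \ref{ThmBounded} rest on explicit formulas for Dirichlet $L$-values, and its analogue for a general CM field is not known. To our knowledge, the analogue of Theorem \ref{ThmAbelian} has also remained open, already for non-normal quartic CM fields. We prove it for all CM fields.

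\begin{theorem}\label{ThmInfinite}
Let $p$ be any prime.
\begin{enumerate}
\item If $K$ is a CM field, then the number of primes dividing $h_n^-$ tends to infinity with $n$.
\item If a number field $L$ contains a CM field, then the number of primes dividing the class number of $L_n$ tends to infinity with $n$.
\end{enumerate}
\end{theorem}

We do not bound the contribution of any fixed prime. Instead, we show that each sufficiently high layer contributes a large prime in a prescribed residue class.

\begin{definition}
Let $K$ be a CM field with normal closure $\widetilde K$ over $\Q$, and define $e\geq0$ by $\widetilde K\cap K_\infty=K_e$. For $n>e$, let $\cP_n$ be the set of primes $\ell$ such that
\[
\ell\equiv 1 \pmod{p^{n-e}}\quad\text{if $p$ is odd},\qquad
\ell\equiv \pm1 \pmod{2^{n-e}}\quad\text{if $p=2$},
\]
and put
\[
H_n=\prod_{\ell\in\cP_n}\ell^{\,v_\ell(h_n^-/h_{n-1}^-)}.
\]
\end{definition}

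Since $p^e$ divides $[\widetilde K:K]$, we have $e=0$ if $K/\Q$ is Galois or if $p\geq[K:\Q]$.

\begin{maintheorem}
For every CM field $K$ and every prime $p$, the number $H_n$ is an integer for all large $n$, and
\[
\lim_{n\to\infty}\frac{\log H_n}{p^n}=\infty.
\]
In particular, for all large $n$, some prime of $\cP_n$ divides $h_n^-$ to a higher power than it divides $h_{n-1}^-$.
\end{maintheorem}

This appears to be new even for cyclotomic fields. For example, if $p$ is odd, the relative class number of the cyclotomic field of conductor $p^{n+1}$ has a prime factor congruent to $1$ modulo $p^n$ for all large $n$. The classical rank theorem (see \cite{Masley}) gives a congruence for the prime \emph{powers} that enter at the $n$th layer, but says nothing about whether the primes themselves satisfy it.

The idea of the proof is as follows. Up to small primes, $h_n^-/h_{n-1}^-$ is the norm of an $L$-value $\theta_n$ in a cyclotomic field. A prime outside $\cP_n$ has a nontrivial decomposition group there, so it cancels from a suitable ratio $u_n$ of conjugates of $\theta_n$. The denominator of $u_n$ is therefore bounded in terms of $H_n$. On the other hand, the functional equation shows that the conjugates of $u_n$ are close to short Euler products. We construct an integer polynomial that is very small near those products but does not vanish at $u_n$, and this forces the denominator to be large.

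Two of the ingredients are adaptations of classical ideas. The comparison of $L$-values at $1$ with random Euler products goes back to Chowla and Erd\H{o}s \cite{ChowlaErdos}; see also \cite{GS}. The auxiliary polynomial is a variant, with parameters, of Fekete's construction \cite{Fekete}.

In Section 2 we express $H_n$ in terms of $\theta_n$, and in Section 3 we construct $u_n$. Section 4 gives the approximation by short Euler products. Section 5 shows that $u_n$ satisfies no fixed algebraic relation. The auxiliary polynomial is built in Section 6, and the theorems are proved in Section 7. Section 8 discusses what remains open.

\section{Relative class numbers and $L$-values}

Fix the CM field $K$ and the prime $p$. Implied constants depend only on $K$ and $p$, and $n$ is always assumed large in terms of $K$ and $p$. The letter $q$ denotes a rational prime different from $p$, and $N$ denotes the absolute norm.

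Put $\zeta_n=\exp(2\pi i/p^n)$, so that $\zeta_n^x$ is defined for $x\in\Z_p$. Let $G_n=(\Z/p^n\Z)^\times$. For $t\in G_n$, let $\sigma_t$ be the automorphism $\zeta_n\mapsto\zeta_n^t$ of $\Q(\zeta_n)$. We write $\E_t$ for the average over $t\in G_n$. Let $\mu$ be the group of roots of unity in $\Z_p$. It is the kernel of the $p$-adic logarithm $\log_p$ on $\Z_p^\times$.

Let $F$ be the maximal totally real subfield of $K$, let $g=[F:\Q]$, and let $\psi$ be the quadratic character of $K/F$. Then $K_n=KF_n$, and $F_n$ is the maximal totally real subfield of $K_n$. Fix a topological generator $\gamma$ of $\operatorname{Gal}(F_\infty/F)$, and let $\chi_n$ be the character with $\chi_n(\gamma)=\zeta_n$, regarded as a Hecke character of $F$. All $L$-functions are those of primitive characters.

The $p$-adic logarithm of the cyclotomic character embeds $\operatorname{Gal}(F_\infty/F)$ in $p\Z_p$. Let $c$ be the image of $\gamma$. The Frobenius element of a prime $\fq\nmid p$ of $F$ is then $\gamma^{c^{-1}\log_pN\fq}$. Let $\nu_q$ be the greatest common divisor of the residue degrees $\deg\fq$ of the primes $\fq\mid q$, and put
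\[
\lambda_q=c^{-1}\nu_q\log_p q .
\]
This is an integer combination of the numbers $c^{-1}\log_pN\fq$, so it lies in $\Z_p$, and
\begin{equation}\label{EqFrob}
\chi_n(\fq)=\bigl(\zeta_n^{\lambda_q}\bigr)^{\deg\fq/\nu_q}\qquad(\fq\mid q).
\end{equation}

The characters $\psi\chi_n^t$, for $t\in G_n$, are totally odd and not real. They are Galois conjugate, so they have a common conductor $\mathfrak f_n$. Since $\chi_n$ is the composite of the norm with a Dirichlet character of conductor $p^{n+O(1)}$, we have
\begin{equation}\label{EqConductor}
\log N\mathfrak f_n=O(n).
\end{equation}
The inertia groups above $p$ are open in $\operatorname{Gal}(F_\infty/F)$. Hence the exponent of $\mathfrak f_n$ at each prime above $p$ tends to infinity with $n$. In particular, $L(s,\psi\chi_n^t)$ has no Euler factors above $p$.

Put
\[
\theta_n=L(0,\psi\chi_n),
\]
and let $w_n$ be the number of roots of unity in $K_n$. We use four standard facts.

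\begin{enumerate}
\item[(a)] By the Siegel--Klingen theorem \cite[VII, \S9]{Neukirch}, $\theta_n\in\Q(\zeta_n)$ and $\sigma_t\theta_n=L(0,\psi\chi_n^t)$.
\item[(b)] By Deligne and Ribet \cite{DeligneRibet}, or Cassou-Nogu\`es \cite{CassouNogues}, $w_n\theta_n$ is an algebraic integer.
\item[(c)] Let $D_F$ be the discriminant of $F$ and $W$ the root number. The functional equation \cite[VII, \S8]{Neukirch} gives
\begin{equation}\label{EqFE}
L(0,\psi\chi_n^t)=W(\psi\chi_n^t)\,\pi^{-g}(D_FN\mathfrak f_n)^{1/2}L(1,\psi\chi_n^{-t})\neq0.
\end{equation}
\item[(d)] By the analytic class number formula, $h_n^-$ equals $w_n\prod_\chi L(0,\psi\chi)$ up to a power of $2$, where $\chi$ runs over the characters of $\operatorname{Gal}(F_n/F)$.
\end{enumerate}

\begin{lemma}\label{LemNorm}
Let $\mathfrak a_n$ be the part of the fractional ideal $(\theta_n)$ of $\Q(\zeta_n)$ that is supported above $\cP_n$. Then $\mathfrak a_n$ is integral and $N\mathfrak a_n=H_n$.
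\end{lemma}

\begin{proof}
The extension $K_n/K$ is unramified outside $p$. So if a prime $\ell\neq p$ divides $w_n$, comparing ramification indices gives $\ell-1\leq[K:\Q]$. The primes in $\cP_n$ differ from $p$ and are at least $p^{n-e}-1$, so they do not divide $2w_n$. By (b), $\mathfrak a_n$ is integral. By (a) and (d), $h_n^-/h_{n-1}^-$ and $N\theta_n$ have the same valuation at every $\ell\in\cP_n$.
\end{proof}

\section{A ratio of conjugates}

Put $\kappa=1+p^{n-e-1}$. As $n$ is large,
\begin{equation}\label{EqKappa}
\kappa^i\equiv1+ip^{n-e-1}\pmod{p^n},
\end{equation}
and $\kappa$ has order $p^{e+1}$ in $G_n$. For each prime $r\mid p-1$, fix $\rho_r\in\mu$ of order $r$. Define an element of the integral group ring of $\operatorname{Gal}(\Q(\zeta_n)/\Q)$ by
\[
\xi_n=
\begin{cases}
(1-\sigma_\kappa)\prod_{r\mid p-1}(1-\sigma_{\rho_r})&\text{if $p$ is odd},\\
(1-\sigma_\kappa)(1-\sigma_{-\kappa})&\text{if $p=2$}.
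\end{cases}
\]
Multiplying out, we get
\begin{equation}\label{EqXi}
\xi_n=\sum_{j=1}^J\varepsilon_j\sigma_{\tau_j},\qquad \tau_j=\eta_j\kappa^{i_j},
\end{equation}
where $J$, the signs $\varepsilon_j$, the elements $\eta_j\in\mu$ and the exponents $i_j\in\{0,1,2\}$ do not depend on $n$. Exactly two terms have $\eta_j=1$, namely $1$ and $-\sigma_\kappa$.

We study the number
\[
u_n=\theta_n^{\,p^{e+1}\xi_n}=\prod_{j=1}^J(\sigma_{\tau_j}\theta_n)^{p^{e+1}\varepsilon_j}\in\Q(\zeta_n)^\times .
\]
Its denominator is controlled by $H_n$.

\begin{proposition}\label{PropDenominator}
There is a nonzero integral ideal $\fd_n$ of $\Q(\zeta_n)$ such that $u_n\fd_n$ is integral and
\[
\log N\fd_n\leq Jp^{e+1}\log H_n .
\]
\end{proposition}

\begin{proof}
Let $\mathfrak l$ be a prime ideal of $\Q(\zeta_n)$ above a prime $\ell\notin\cP_n$. We claim that $\mathfrak l^{\xi_n}=(1)$. It suffices to find a factor $1-\sigma$ in the definition of $\xi_n$ such that $\sigma$ fixes $\mathfrak l$. If $\ell=p$, any factor will do. Otherwise $\mathfrak l$ is fixed by $\sigma_t$ for every $t$ in the subgroup $\langle\ell\rangle$ of $G_n$.

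Suppose that $p$ is odd. Then $G_n$ is cyclic, and the elements of order dividing $p^e$ are the residues congruent to $1$ modulo $p^{n-e}$. Hence the order of $\ell$ is divisible by $p^{e+1}$ or by a prime $r\mid p-1$. Accordingly, $\langle\ell\rangle$ contains $\kappa$ or $\rho_r$.

Suppose that $p=2$. Write $\ell=\pm a$ with $a\equiv1\pmod4$, so that $a\not\equiv1\pmod{2^{n-e}}$. The residues congruent to $1$ modulo $4$ form a cyclic $2$-group, in which $a$ has order at least $2^{e+1}$. Hence $\kappa$ is a power of $a$, and $\langle\ell\rangle$ contains $\kappa$ or $-\kappa$. This proves the claim.

It follows that $(u_n)=\mathfrak a_n^{\,p^{e+1}\xi_n}$. By Lemma \ref{LemNorm}, we may take for $\fd_n$ the product of the ideals $(\sigma_{\tau_j}\mathfrak a_n)^{p^{e+1}}$ with $\varepsilon_j=-1$.
\end{proof}

The exponent $p^{e+1}$ in the definition of $u_n$ serves to remove the root numbers.

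\begin{proposition}\label{PropConjugates}
For every $t\in G_n$,
\[
\sigma_tu_n=\prod_{j=1}^JL(1,\psi\chi_n^{-t\tau_j})^{p^{e+1}\varepsilon_j}.
\]
\end{proposition}

\begin{proof}
The element $\xi_n$ is a multiple of $1-\sigma_\kappa$. In view of (a) and \eqref{EqFE}, it is enough to show that $W(\psi\chi_n^{t\kappa})/W(\psi\chi_n^t)$ is a $p^{e+1}$th root of unity for every $t\in G_n$. Write $\psi\chi_n^{t\kappa}=\alpha\beta$, with $\alpha=\psi\chi_n^t$ and $\beta=\chi_{e+1}^t$.

We recall a property of local root numbers \cite[Lemme 4.16]{Deligne}, \cite[\S1]{Tate}. If $v$ is a finite place and the conductor exponent of $\beta_v$ is at most half that of $\alpha_v$, then
\[
W_v(\alpha_v\beta_v)=\beta_v(x_v)W_v(\alpha_v)\quad\text{for some }x_v\in F_v^\times .
\]
The hypothesis holds for $v\nmid p$ because $\beta_v$ is unramified. It holds for $v\mid p$ because the conductor of $\beta$ is fixed, while the exponent of $\mathfrak f_n$ at $v$ tends to infinity. At the infinite places $\beta$ is trivial. Thus $W(\alpha\beta)/W(\alpha)$ is a product of values of $\beta$, and $\beta$ has order $p^{e+1}$.
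\end{proof}

\section{Short Euler products}

Let $\T$ be the unit circle in $\C$. For $z\in\T$, put
\[
A_q(z)=\sum_{\fq\mid q}\sum_{k\geq1}\frac{\psi(\fq)^k\,z^{-k\deg\fq/\nu_q}}{k\,N\fq^k},
\]
where $\psi(\fq)=0$ if $\fq$ ramifies in $K$. By \eqref{EqFrob}, $A_q(\zeta_n^{t\lambda_q})$ is a logarithm of the product of the Euler factors of $L(1,\psi\chi_n^{-t})$ above $q$. The function $A_q$ is real analytic, has mean zero, and is $O(1/q)$.

\begin{proposition}\label{PropShort}
There are logarithms $\log L(1,\psi\chi_n^{-t})$ such that, for every fixed $y\geq3$,
\[
\limsup_{n\to\infty}\ \E_t\Bigl|\log L(1,\psi\chi_n^{-t})-\sum_{q\leq y}A_q(\zeta_n^{t\lambda_q})\Bigr|^2\ll\frac1y .
\]
\end{proposition}

\begin{proof}
Put $\alpha=\psi\chi_n^{-t}$ and $X=\exp(n^3)$. Since $\alpha$ is not real, its $L$-function has no exceptional zero. The prime number theorem for Hecke characters \cite[Theorems 5.13 and 5.35]{IK} and \eqref{EqConductor} give
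\[
\sum_{N\fq^k\leq x}\alpha(\fq)^k\log N\fq\ll x\,(n+\log x)^4\exp\Bigl(-\frac{c_1\log x}{\sqrt{\log x}+n}\Bigr)
\]
for some $c_1>0$. For $x\geq X$ this is $O(x\exp(-c_2\sqrt{\log x}))$ with $c_2>0$. By partial summation, the series
\[
\sum_{\fq,\,k}\frac{\alpha(\fq)^k}{k\,N\fq^k},
\]
ordered by $N\fq^k$, converges, and the terms with $N\fq^k>X$ contribute $o(1)$ as $n\to\infty$, uniformly in $t$. By Abel's theorem for Dirichlet series, its sum is a logarithm of $L(1,\alpha)$. This is the logarithm we choose.

For each $q$ and $j$, there are at most $g$ pairs $(\fq,k)$ with $N\fq^k=q^j$. The terms with $q>y$ and $j\geq2$ therefore contribute $O(1/y)$, and those with $q\leq y$ and $q^j>X$ contribute $o(1)$. So the difference in the statement equals $Y(t)+O(1/y)+o(1)$, where
\[
Y(t)=\sum_{y<q\leq X}\frac{a_q}{q}\zeta_n^{-t\lambda_q},\qquad a_q=\sum_{N\fq=q}\psi(\fq),\qquad |a_q|\leq g .
\]

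We extend the average to all $t$ modulo $p^n$, at the cost of a factor of at most $2$. Orthogonality gives
\[
\E_t|Y(t)|^2\leq2\sum_{\substack{y<q,\,q'\leq X\\ \lambda_q\equiv\lambda_{q'}\ (p^n)}}\frac{|a_qa_{q'}|}{qq'} .
\]
If $a_qa_{q'}\neq0$, then $\nu_q=\nu_{q'}=1$. The congruence then implies that $\log_p(q/q')\in p^n\Z_p$, so $q'\equiv\eta q\pmod{p^n}$ for some $\eta\in\mu$. For $b\in G_n$, let $S(b)$ be the sum of $1/m$ over all integers $m\equiv b\pmod{p^n}$ with $y<m\leq X$. By the Cauchy--Schwarz inequality,
\[
\E_t|Y(t)|^2\ll\sum_{\eta\in\mu}\sum_{b}S(b)S(\eta b)\ll\sum_bS(b)^2 .
\]
Finally,
\[
\sum_bS(b)^2\leq\sum_{m>y}\frac1{m^2}+2\sum_{m\leq X}\sum_{j\leq X}\frac1{m\cdot jp^n}\ll\frac1y+\frac{n^6}{p^n}. \qedhere
\]
\end{proof}

We now apply this to $u_n$. The subring $\Z[\mu]$ of $\Z_p$ is a free $\Z$-module of finite rank, so
\[
\cT=\operatorname{Hom}(\Z[\mu],\T)
\]
is a connected torus. Let $\Omega$ be the set of primitive $p^{e+1}$th roots of unity in $\C$. To $t\in G_n$ we attach the points
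\[
\omega(t)=\zeta_{e+1}^t\in\Omega,\qquad x_{n,q}(t)=\bigl(a\mapsto\zeta_n^{ta\lambda_q}\bigr)\in\cT .
\]
By \eqref{EqKappa} and \eqref{EqXi}, we have $\zeta_n^{t\tau_j\lambda_q}=x_{n,q}(t)(\eta_j)\cdot\omega(t)^{i_j\eta_j\lambda_q}$. This leads us to the function
\[
\Phi_q(\omega,x)=p^{e+1}\sum_{j=1}^J\varepsilon_jA_q\bigl(x(\eta_j)\,\omega^{i_j\eta_j\lambda_q}\bigr)
\]
on $\Omega\times\cT$. It does not depend on $n$ and is $O(1/q)$. For each $\omega$, it is real analytic in $x$ and has mean zero. Put
\begin{align*}
\cL_n(t)&=p^{e+1}\sum_{j=1}^J\varepsilon_j\log L(1,\psi\chi_n^{-t\tau_j}),\\
\cL_{n,y}(t)&=\sum_{q\leq y}\Phi_q\bigl(\omega(t),x_{n,q}(t)\bigr).
\end{align*}
Each map $t\mapsto t\tau_j$ permutes $G_n$, so Propositions \ref{PropConjugates} and \ref{PropShort} give
\begin{equation}\label{EqApprox}
\sigma_tu_n=\exp\cL_n(t),\qquad
\limsup_{n\to\infty}\E_t|\cL_n(t)-\cL_{n,y}(t)|^2\ll\frac1y .
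\end{equation}

\section{The limiting distribution}

Brumer's $p$-adic version of Baker's theorem \cite{Brumer} states that $p$-adic logarithms of algebraic $p$-adic units which are linearly independent over $\Q$ are linearly independent over $\overline\Q$. It implies that the Euler factors at different primes become independent.

\begin{lemma}\label{LemEquidistribution}
Fix $y$. As $n\to\infty$, the points $\bigl(\omega(t),(x_{n,q}(t))_{q\leq y}\bigr)$, for $t\in G_n$, become equidistributed in $\Omega\times\prod_{q\leq y}\cT$.
\end{lemma}

\begin{proof}
The condition that $\omega(t)$ take a given value restricts $t$ to one reduced class modulo $p^{e+1}$. A nontrivial character of $\prod_q\cT$ has the form $(x_q)\mapsto\prod_qx_q(b_q)$, with $b_q\in\Z[\mu]$ not all zero. Its value at our point is $\zeta_n^{tb}$, where $b=\sum_qb_q\lambda_q$.

The numbers $\log_pq$ are linearly independent over $\Q$ by unique factorization. Hence $b\neq0$ by Brumer's theorem. Once $n>e+1+v_p(b)$, the average of $\zeta_n^{tb}$ over each reduced class modulo $p^{e+1}$ is zero. The lemma follows from Weyl's criterion.
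\end{proof}

We also need to know that the factors $\Phi_q$ do not all vanish for large $q$. This is where the definition of $e$ is used.

\begin{lemma}\label{LemNonconstant}
There are infinitely many $q$ such that $\Phi_q(\omega,\cdot)$ is nonconstant for every $\omega\in\Omega$.
\end{lemma}

\begin{proof}
The field $\widetilde KF_{e+1}=\widetilde KK_{e+1}$ is Galois over $\Q$, and it is strictly larger than $\widetilde K$. By Chebotarev's theorem, infinitely many $q$ split completely in $\widetilde K$ but not in $\widetilde KF_{e+1}$. Take such a prime. It splits completely in $F$ but not in $F_{e+1}$, so $p^{e+1}\nmid\lambda_q$ by \eqref{EqFrob}. It splits completely in $K$, so
\[
A_q(z)=g\sum_{k\geq1}\frac{z^{-k}}{kq^k}.
\]
Thus the Fourier series of $\Phi_q(\omega,\cdot)$ involves the characters $x\mapsto x(-k\eta_j)$. The equation $k\eta_j=1$ forces $k=\eta_j=1$. By the observation following \eqref{EqXi}, the coefficient of the character $x\mapsto x(-1)$ is
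\[
p^{e+1}\,\frac gq\,\bigl(1-\omega^{-\lambda_q}\bigr),
\]
which is not zero.
\end{proof}

Fix $y\geq3$. A choice of $\Z$-basis of $\Z[\mu]$ identifies $\prod_{q\leq y}\cT$ with $\T^d$ for some $d\geq1$. Let $z_n\in\T^d$ be the point $(x_{n,q}(1))_{q\leq y}$. Its coordinates are powers of $\zeta_n$, and $\sigma_tz_n=(x_{n,q}(t))_{q\leq y}$.

\begin{proposition}\label{PropNonvanishing}
Let $P\in\Z[Z_1,\dots,Z_d,U]$ be a fixed nonzero polynomial. Then $P(z_n,u_n)\neq0$ for all sufficiently large $n$.
\end{proposition}

\begin{proof}
Let $\omega\in\Omega$ and $x_q\in\cT$, for all $q$, be independent and uniformly distributed random variables. Put $z=(x_q)_{q\leq y}$. Given $\omega$, the variables $\Phi_q(\omega,x_q)$ are independent, have mean zero, and are $O(1/q)$. Hence the series
\[
\cL=\sum_q\Phi_q(\omega,x_q)
\]
converges in mean square.

Let $t$ be uniform in $G_n$. For each $y'\geq y$, Lemma \ref{LemEquidistribution} shows that $(\sigma_tz_n,\cL_{n,y'}(t))$ converges in distribution to $(z,\sum_{q\leq y'}\Phi_q(\omega,x_q))$. Letting $y'\to\infty$ and using \eqref{EqApprox}, we see that $(\sigma_tz_n,\cL_n(t))$ converges in distribution to $(z,\cL)$; see \cite[Theorem 3.2]{Billingsley}.

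Suppose that $P(z_n,u_n)=0$ for infinitely many $n$. For these $n$, conjugation gives $P(\sigma_tz_n,\exp\cL_n(t))=0$ for all $t$. Since this is a closed condition, it follows that
\begin{equation}\label{EqRelation}
P(z,\exp\cL)=0\quad\text{almost surely}.
\end{equation}

Choose $q_0>y$ as in Lemma \ref{LemNonconstant}, and condition on $\omega$ and on all $x_q$ with $q\neq q_0$. This fixes $z$ and $\cL-\Phi_{q_0}(\omega,x_{q_0})$. Almost surely $P(z,U)$ is a nonzero polynomial in $U$. So \eqref{EqRelation} confines $\Phi_{q_0}(\omega,x_{q_0})$ to a countable set for almost all $x_{q_0}$. But a nonconstant real analytic function on a connected torus takes each value on a set of measure zero. This is a contradiction.
\end{proof}

\section{An auxiliary polynomial}

The next lemma is independent of the preceding sections. It provides an integer polynomial that is small near finitely many continuous graphs over a torus. It is essential that the bound, apart from the exponent $k$, does not depend on the dimension $d$.

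\begin{lemma}\label{LemPolynomial}
Let $d,s\geq1$ be integers, let $M\geq1$, and let $0<\delta<1$. Let $R_1,\dots,R_s\colon\T^d\to\C$ be continuous functions with $|R_a|\leq M$. Then there are an integer $k\geq1$ and a nonzero polynomial $P\in\Z[Z_1,\dots,Z_d,U]$, of degree less than $k$ in $U$, such that
\[
|P(z,u)|^{1/k}\leq60M^2\,\delta^{1/(24s)}\max\Bigl(1,\frac{|u-R_a(z)|}{\delta}\Bigr)
\]
for all $z\in\T^d$, all $u\in\C$ and all $1\leq a\leq s$.
\end{lemma}

\begin{proof}
Choose complex Laurent polynomials $S_a$ with $|S_a-R_a|\leq\delta$ on $\T^d$. Then $|S_a|\leq2M$. Let $E\geq1$ be an integer that bounds the absolute values of all their exponents. For a positive integer $m$, put
\[
k=12sm,\quad D=4dEk,\quad V=(5M)^k,\quad B=\lceil V\delta^{-m/2}\rceil,\quad \epsilon=3\delta^m/V.
\]
We take $m$ so large that $12kD^d\leq(6/5)^k$.

Consider integer polynomials $P=\sum_{j<k}c_j(Z)U^j$ of degree less than $D$ in each $Z_i$. They have $kD^d$ coefficients. For each $a$ we can write
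\[
P=\sum_{i<k}P_{a,i}(Z)\,(U-S_a(Z))^i,\qquad P_{a,i}=\sum_{i\leq j<k}\binom jic_jS_a^{\,j-i}.
\]
If the coefficients of $P$ are at most $B$ in absolute value, then on $\T^d$
\begin{equation}\label{EqTrivial}
|P_{a,i}|\leq k\,2^kD^dB\,(2M)^k\leq VB.
\end{equation}
The coefficients of $P_{a,i}$ are its Fourier coefficients, so they obey the same bound. They are indexed by a fixed set of at most
\[
(D+2Ek)^d=D^d\Bigl(1+\frac1{2d}\Bigr)^d\leq2D^d
\]
monomials.

The real and imaginary parts of the coefficients of the $P_{a,i}$, with $1\leq a\leq s$ and $0\leq i<m$, are thus at most $4smD^d=kD^d/3$ real linear forms in $P$. Their values lie in $[-VB,VB]$, which can be covered by at most
\[
3VB/\epsilon=V^2\delta^{-m}B\leq B^3
\]
intervals of length $\epsilon$. This gives at most $B^{kD^d}$ boxes, whereas there are $(B+1)^{kD^d}$ polynomials with coefficients in $\{0,\dots,B\}$. Two of them fall in the same box. Let $P\neq0$ be their difference.

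For $i<m$, we have $|P_{a,i}|\leq4D^d\epsilon\leq\delta^m$ on $\T^d$. For $i\geq m$, \eqref{EqTrivial} gives $|P_{a,i}|\,\delta^i\leq VB\delta^m$. In both cases
\[
|P_{a,i}|\,\delta^i\leq2V^2\delta^{m/2}.
\]
Put $\varrho=\max(1,|u-R_a(z)|/\delta)$. Then $|u-S_a(z)|\leq2\varrho\delta$, and so
\[
|P(z,u)|\leq2kV^2\delta^{m/2}(2\varrho)^k\leq\bigl(60M^2\delta^{1/(24s)}\varrho\bigr)^k. \qedhere
\]
\end{proof}

\section{Prime divisors of the class numbers}

We can now compare an upper and a lower bound for the norm of $P(z_n,u_n)$.

\begin{proof}[Proof of the Main Theorem]
By Lemma \ref{LemNorm}, $H_n$ is an integer for large $n$. Fix $y\geq16$, and let $d$ and $z_n$ be as in Section 5. Put $\delta=y^{-1/2}$ and $s=|\Omega|$. For $\omega\in\Omega$ and $z=(x_q)_{q\leq y}\in\T^d$, define
\[
R_\omega(z)=\exp\sum_{q\leq y}\Phi_q(\omega,x_q).
\]
Since $\Phi_q=O(1/q)$, these functions are bounded by some $M\geq1$ with $\log M\ll\log\log y$. Let $k$ and $P$ be given by Lemma \ref{LemPolynomial}. They depend on $y$, but not on $n$.

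By Proposition \ref{PropNonvanishing}, $P(z_n,u_n)\neq0$ for large $n$. The coordinates of $z_n$ are roots of unity and $\deg_UP<k$, so the ideal $P(z_n,u_n)\fd_n^k$ is integral. Its norm is therefore at least $1$, that is,
\begin{equation}\label{EqLower}
\frac1k\,\E_t\log|P(\sigma_tz_n,\sigma_tu_n)|\geq-\frac{\log N\fd_n}{|G_n|}.
\end{equation}

For the upper bound, put $\Delta(t)=|\cL_n(t)-\cL_{n,y}(t)|$. We have $\sigma_tu_n=\exp\cL_n(t)$ and $R_{\omega(t)}(\sigma_tz_n)=\exp\cL_{n,y}(t)$. Hence
\[
|\sigma_tu_n-R_{\omega(t)}(\sigma_tz_n)|\leq M\Delta(t)\exp\Delta(t),
\]
and so
\[
\log\max\Bigl(1,\frac{|\sigma_tu_n-R_{\omega(t)}(\sigma_tz_n)|}{\delta}\Bigr)\leq\log M+\frac{2\Delta(t)}{\delta}.
\]
Lemma \ref{LemPolynomial} now gives
\begin{equation}\label{EqUpper}
\frac1k\,\E_t\log|P(\sigma_tz_n,\sigma_tu_n)|\leq-\frac{\log y}{48s}+\log60+3\log M+\frac{2\,\E_t\Delta(t)}{\delta}.
\end{equation}
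By \eqref{EqApprox} and the Cauchy--Schwarz inequality, the upper limit of the last term as $n\to\infty$ is $O(1)$, with a constant independent of $y$.

Combining \eqref{EqLower}, \eqref{EqUpper} and Proposition \ref{PropDenominator}, we obtain
\[
Jp^{e+1}\liminf_{n\to\infty}\frac{\log H_n}{|G_n|}\geq\frac{\log y}{48s}-O(\log\log y).
\]
Neither the left side nor $s$ depends on $y$, and $|G_n|\geq p^n/2$. Letting $y\to\infty$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmInfinite}]
In an extension of number fields of degree prime to $\ell$, extension of ideals is injective on the $\ell$-part of the class group. Indeed, its composite with the norm is multiplication by the degree. For odd $\ell$, the $\ell$-part of $h_n^-$ is the order of the minus eigenspace of complex conjugation on the $\ell$-class group of $K_n$. So an odd prime $\ell\neq p$ that divides $h_n^-$ also divides $h_{n'}^-$ for all $n'\geq n$. By the Main Theorem, $h_n^-$ has a prime factor at least $p^{n-e}-1$ for all large $n$. Together these statements prove (1).

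For (2), let $K\subset L$ be a CM field, and write $L\cap K_\infty=K_b$. Then $L_n=LK_{n+b}$ has degree $[L:K_b]$ over $K_{n+b}$. Hence every prime factor of $h_{n+b}^-$ that does not divide $[L:K_b]$ divides the class number of $L_n$. Now apply (1).
\end{proof}

\section{Summary and concluding remarks}

Table \ref{TableSummary} compares our results with Theorem \ref{ThmAbelian}.

\begin{table}[ht]
\caption{Prime divisors of $h_n^-$}\label{TableSummary}
\begin{tabular}{@{}lll@{}}
\hline
\textbf{Base field} & \textbf{Conclusion} & \\
\hline
Imaginary abelian & infinitely many primes occur & Washington \cite{Washington75}\\
Any CM field & infinitely many primes occur & Theorem \ref{ThmInfinite}\\
Any CM field & a prime of $\cP_n$ occurs for all large $n$ & Main Theorem\\
Any CM field & $p^{-n}\log H_n\to\infty$ & Main Theorem\\
\hline
\end{tabular}
\end{table}

The shift by $e$ reflects a real degeneracy of the $L$-values. Let $p=2$, and let $K$ be a non-normal quartic CM field such that $\sqrt2$ lies in $\widetilde K$ but not in $K$. The representation induced by $\psi$ is the two-dimensional irreducible representation of a dihedral group of order $8$, so it is isomorphic to its twist by the character of $\Q(\sqrt2)$. It follows that $\theta_n$ lies in $\Q(\zeta_{n-1})$.

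Some hypothesis on $L$ is expected to be necessary in Theorem \ref{ThmInfinite}. For $L=\Q$ and $p=2$, Weber's class number problem asks whether every layer has class number $1$, and the heuristics of Buhler, Pomerance and Robertson \cite{BPR} support a positive answer.

Three questions remain. First, our argument gives no upper bound for the exponent of a fixed prime $\ell$, so it does not extend Theorem \ref{ThmBounded} to CM fields. Second, we have not shown that for every large $n$ the prime in the Main Theorem can be chosen not to divide $h_{n-1}^-$. Third, we have given no rate of divergence. It would be interesting to know whether $\log H_n\gg np^n$, so that the primes of $\cP_n$ account for a positive proportion of $\log h_n^-$.

\end{document}
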